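\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,tikz-cd}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Div}{div}
\newcommand{\bP}{\mathbb P}
\newcommand{\bA}{\mathbb A}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}

\title[The Hilbert Property for pointed hyperelliptic curves]{The Hilbert Property for moduli spaces of pointed hyperelliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

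\begin{document}

\begin{abstract}
We prove that the moduli space of hyperelliptic curves of genus $g$ with $n\le 4g+5$ marked points has the Hilbert Property over every Hilbertian field of characteristic zero. This is the whole range in which the space is rationally connected, so that over number fields the property is predicted by a conjecture of Colliot-Th\'el\`ene. Rational parametrizations are known only for $n\le 3g+6$. The main step is to prove the Hilbert Property for a family of smooth intersections of $d$ diagonal quadrics in $\bP^{2d}$, for every $d\ge2$. These are Fano varieties of index one.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation}
All fields have characteristic zero, and all varieties are geometrically integral. A \emph{cover} of a variety $X$ is a finite surjective morphism $T\to X$ from a normal variety. For $g\ge2$ we write $H_{g,n}$ for the coarse moduli space of smooth hyperelliptic curves of genus $g$ with $n$ ordered distinct marked points. Thus $H_{2,n}=M_{2,n}$.

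\subsection{Pointed hyperelliptic curves}
A variety $X$ over a field $k$ has the \emph{Hilbert Property} (HP) if $X(k)$ is not thin (Definition~\ref{def:thin}). By Hilbert's irreducibility theorem, rational varieties over number fields have it. Colliot-Th\'el\`ene's conjecture on the Brauer--Manin obstruction \cite{CT03}, together with \cite[\S3.5]{SeTGT}, predicts much more.

\begin{conjecture}[Colliot-Th\'el\`ene]\label{conj}
A smooth projective rationally connected variety over a number field has the HP as soon as it has a rational point.
\end{conjecture}

This is wide open. Its unirational case already implies that every finite group is a Galois group over $\bQ$, and without unirationality even the density of rational points is unknown in general.

The spaces $H_{g,n}$ are a natural test, because their Kodaira dimensions are all known. They are uniruled for $n\le 4g+5$, by work of Benzo \cite{Be} and Agostini--Barros \cite{AB}. They have Kodaira dimension $4g+3$ for $n=4g+6$ and are of general type for $n\ge4g+7$, by work of Barros--Mullane \cite{BM} and Schwarz \cite{Sch}. Parametrizations are available in a smaller range. Casnati \cite{Cas} proved geometric rationality for $n\le2g+8$, and Canning and Larson \cite{CL} extended it to $n\le3g+6$. For $3g+7\le n\le4g+5$ we know of no proof of unirationality or of the HP. Our main result settles Conjecture~\ref{conj} for all these moduli spaces.

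\begin{theorem}\label{thm:moduli}
Let $k$ be a Hilbertian field, for instance $\bQ$, and let $g\ge2$ and $n\le4g+5$. Then $H_{g,n}$ has the HP over $k$. More precisely, the moduli points of hyperelliptic curves over $k$ with $n$ marked $k$-rational points form a set that is not thin.
\end{theorem}

In particular $M_{2,n}$ has the HP over $\bQ$ for all $n\le13$.

\begin{remark}
The space $H_{g,n}$ is rationally connected exactly when $n\le4g+5$ (Remark~\ref{rem:rc}). For $n\ge4g+7$ the Bombieri--Lang conjecture predicts that its points over a number field are not dense. The value $n=4g+6$ lies outside Conjecture~\ref{conj}, and we do not decide the HP there.
\end{remark}

\subsection{Fano intersections of quadrics}
We obtain Theorem~\ref{thm:moduli} from a statement in which the abscissas of the marked points are fixed in advance. Let $d\ge2$ and let $D\in k[x]$ be monic and separable of degree $n\ge d+2$. The space $V$ of polynomials of degree at most $d$ embeds in the algebra $A=k[x]/(D)$. Put
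\[
Y_{d,D}=\{[y]\in\bP(A): y^2\in V\}\subset\bP^{n-1}.
\]
If $x_1,\dots,x_n$ are the roots of $D$, a point of $Y_{d,D}$ is, up to scaling, a nonzero polynomial $f$ of degree at most $d$ together with a square root $y_i$ of each $f(x_i)$. This variety is a smooth complete intersection of $n-d-1$ quadrics, and it is Fano exactly when $n\le2d+1$.

\begin{theorem}\label{thm:quadrics}
Let $k$ be Hilbertian. If $n\le2d+1$, then $Y_{d,D}$ has the HP over $k$.
\end{theorem}

The essential case is $n=2d+1$, where $Y_{d,D}$ is a Fano variety of dimension $d$ and index one. Theorem~\ref{thm:quadrics} has the following concrete consequence.

\begin{corollary}\label{cor:rank}
Let $k$ be a number field, let $g\ge2$, and let $x_1,\dots,x_{4g+5}\in k$ be distinct. Consider the separable polynomials $f\in k[x]$ of degree $2g+2$ such that every $f(x_i)$ is a nonzero square and the Jacobian of $w^2=f(x)$ has rank at least $4g+5$ over $k$ and geometric endomorphism ring $\bZ$. Their classes are Zariski dense in $\bP^{2g+2}$.
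\end{corollary}

\subsection{The method of moving covers}
The arithmetic statements follow from a Bertini theorem which holds over every field of characteristic zero.

\begin{theorem}\label{thm:bertini}
Let $n=2d+1$ and $Y=Y_{d,D}$. Let $T_1,\dots,T_l$ be covers of $Y$, all \'etale over a dense open set $U$. There are a dense open set $U'\subset\bA^2_k$ and a $k$-morphism $\gamma\colon U'\to U$ such that every $T_i\times_Y U'$ is geometrically irreducible.
\end{theorem}

To prove it we adjoin one more branch point $\lambda$ to the roots of $D$ and consider the curve
\[
C_\lambda\colon\quad w^2=(x-\lambda)D(x)
\]
of genus $d$. Its Jacobian $J_\lambda$ admits a dominant rational map $\varphi_\lambda$ to $Y$, of degree $2^d$. A single such map produces only a thin set of points. However, one part of its branch locus moves with $\lambda$. Together with the simple connectedness of $Y$, this forces any fixed cover of $Y$ to pull back, for generic $\lambda$, to a cover of $J_\lambda$ with no nontrivial \'etale subcover. We can then apply the irreducibility theorem for abelian varieties of Corvaja, Demeio, Javanpeykar, Lombardo and Zannier \cite{CDJLZ}. The map $\gamma$ comes from the total space of the pencil $(C_\lambda)$, which is a rational surface.

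Several ingredients come from earlier work. The map $\varphi_\lambda$ expresses the vanishing of Cassels' descent map on doubles \cite{Ca83,PS}. The link between diagonal complete intersections of this shape and powers of curves goes back to Terasoma \cite{Te}. Corvaja and Zannier \cite{CZ} introduced the use of simple connectedness to exclude covers that are unramified along a family of algebraic groups. Coccia \cite{Co} compares ramification to show that covers remain irreducible on an auxiliary cover, in his case a fixed triple cover of a surface. Multiples of a hyperelliptic curve in its Jacobian were used by Gvirtz-Chen and Huang \cite{GH} to prove the HP for Jacobian Kummer varieties.

\section{Preliminaries}

\subsection{Thin sets}
Our reference is \cite[Chapter 3]{SeTGT}.

\begin{definition}\label{def:thin}
Let $X$ be a $k$-variety. A subset of $X(k)$ is \emph{thin} if it lies in the union of a proper closed subset and finitely many sets $\pi_i(T_i(k))$, where the $\pi_i\colon T_i\to X$ are covers of degree greater than one.
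\end{definition}

A normal integral $k$-scheme of finite type that is not geometrically integral has no $k$-points, so our convention on covers does not change the usual notion. The HP is a birational invariant. The field $k$ is \emph{Hilbertian} if $\bA^1_k$ has the HP, and then so does every $\bA^r_k$.

\begin{lemma}\label{lem:fibration}
Let $p\colon X\to B$ be a dominant morphism of $k$-varieties.
\begin{enumerate}
\item If the set of $b\in B(k)$ for which $X_b$ is a variety with the HP is not thin, then $X$ has the HP.
\item If $X$ has the HP and the generic fiber of $p$ is geometrically irreducible, then $p(X(k))$ is not thin.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is \cite[Theorem 1.1]{BFP}. In (2) the field $k(B)$ is algebraically closed in $k(X)$. Hence $N\otimes_{k(B)}k(X)$ is a field for each finite extension $N/k(B)$, and the preimage of a thin set is thin.
\end{proof}

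\subsection{Covers of abelian varieties}
We use the following result.

\begin{theorem}[{\cite[Theorem 1.4]{CDJLZ}}]\label{thm:cdjlz}
Let $\mathcal A$ be an abelian variety over a finitely generated field $K$ of characteristic zero, and let $\Lambda\subset\mathcal A(K)$ be a Zariski dense subgroup. Suppose given finitely many covers of $\mathcal A$, none of which factors through an \'etale cover of degree greater than one. Then there is a coset of a finite index subgroup of $\Lambda$ over each point of which all these covers have integral fibers.
\end{theorem}

Such a coset is again Zariski dense, since finitely many of its translates cover $\Lambda$. The next two lemmas will be used to check the hypotheses.

Over an algebraically closed field, we say that a Galois cover $T\to X$ of a smooth projective variety is \emph{generated by inertia} if its group is generated by the inertia groups of the prime divisors of $T$.

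\begin{lemma}\label{lem:inertia}
\leavevmode
\begin{enumerate}
\item Every Galois cover of a simply connected smooth projective variety is generated by inertia.
\item A Galois cover generated by inertia does not factor through an \'etale cover of degree greater than one.
\item If $T\to X$ and $T'\to X'$ are generated by inertia, so is $T\times T'\to X\times X'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a subgroup $H$ of the Galois group, $T/H\to X$ is unramified in codimension one if and only if $H$ contains all inertia groups of prime divisors. By purity this is equivalent to being \'etale. This gives (1) and (2). For (3), if a prime divisor $B\subset T$ has inertia group $I$, then $B\times T'$ has inertia group $I\times\{1\}$, and likewise for the second factor.
\end{proof}

\begin{lemma}\label{lem:dense}
Let $\mathcal A$ be an abelian variety over a field $K_0$, and let $S\subset\mathcal A$ be a subvariety that generates $\mathcal A$. Put $K=K_0(S)$ and let $Q\in\mathcal A(K)$ be the generic point of $S$. Then $\bZ Q$ is Zariski dense in $\mathcal A_K$.
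\end{lemma}

\begin{proof}
Let $\mathcal B$ be the identity component of the closure of $\bZ Q$ over $\overline K$. Like every abelian subvariety of $\mathcal A_{\overline K}$, it is defined over $\overline{K_0}$. We have $rQ\in\mathcal B$ for some $r\ge1$, and so $rS\subset\mathcal B$. Since $rS$ generates $\mathcal A$, we get $\mathcal B=\mathcal A_{\overline K}$.
\end{proof}

\section{Geometry of the intersections of quadrics}

In this section $k$ is algebraically closed and $Y=Y_{d,D}$. We identify $\bP(V)$ with $\Sym^d\bP^1$, a polynomial of degree less than $d$ having its remaining roots at infinity. For $a\in k$ let $H_a\subset\bP(V)$ be the hyperplane $f(a)=0$. Let $\Delta\subset\bP(V)$ be the discriminant hypersurface. We write
\[
\rho\colon Y\to\bP(V),\qquad [y]\mapsto[y^2].
\]

\begin{lemma}\label{lem:Y}
The scheme $Y$ is a smooth, connected and simply connected complete intersection of dimension $d$, with canonical bundle $\mathcal O_Y(n-2d-2)$. The map $\rho$ is a Galois cover with group $\{\pm1\}^n/\{\pm1\}$. It is branched exactly along $H_{x_1},\dots,H_{x_n}$, with ramification index $2$.
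\end{lemma}

\begin{proof}
Put $r=n-d-1$. By Lagrange interpolation, the values $y_i^2$ come from a polynomial of degree at most $d$ if and only if
\begin{equation}\label{eq:Y}
\sum_{i=1}^n\frac{x_i^{\,j}}{D'(x_i)}\,y_i^2=0\qquad(0\le j\le r-1).
\end{equation}
A nonzero such polynomial has at most $d$ roots, so at each point of $Y$ at least $r+1$ coordinates are nonzero. The Vandermonde determinant then shows that the Jacobian matrix of \eqref{eq:Y} has rank $r$. Thus $Y$ is a smooth complete intersection of dimension $d\ge2$. It is connected and simply connected by the Lefschetz theorem, and adjunction gives the canonical bundle.

The fibers of $\rho$ are the orbits of the group of sign changes. This group acts freely where all $y_i$ are nonzero. Over a general point of $H_{x_i}$ only $y_i$ vanishes, and the stabilizer has order $2$.
\end{proof}

\section{The pencil of Jacobians}

Throughout this section $n=2d+1$ and $Y=Y_{d,D}$.

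\subsection{Strategy of the proof of Theorem~\ref{thm:bertini}}
After constructing $\varphi_\lambda$ we prove two facts about its ramification. First, every nontrivial intermediate cover of $\varphi_\lambda$ is ramified above $H_\lambda$. This keeps a cover of $Y$ that is unramified there irreducible on $J_\lambda$. Second, every other prime divisor of $Y$ is dominated by a prime divisor of $J_\lambda$ along which $\varphi_\lambda$ is unramified. So no inertia group is lost in the pullback.

Theorem~\ref{thm:cdjlz} gives irreducibility over the ground field, whereas we want geometric irreducibility. For this reason we apply it to the product of two independent copies of the construction.

\subsection{The maps $\varphi_\lambda$}
Let $\lambda\in k$ with $D(\lambda)\neq0$. Let $C=C_\lambda$ be the smooth projective curve $w^2=(x-\lambda)D(x)$, with hyperelliptic involution $\iota$ and Jacobian $J=J_\lambda$. The right hand side is monic of degree $2d+2$, so $C$ has genus $d$ and two rational points at infinity. Fix one of them and call it $\infty$. We have the morphisms
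\[
\alpha\colon\Sym^dC\to J,\quad Z\mapsto[Z-d\infty],
\qquad
\sigma\colon\Sym^dC\to\bP(V),\quad Z\mapsto x_*Z.
\]
The map $\sigma$ is finite of degree $2^d$. The map $\alpha$ is birational. It is an open immersion on the set of nonspecial divisors, which are those containing no divisor $P+\iota P$. If $Z$ avoids the points at infinity, we write $f_Z$ for the monic polynomial with divisor of zeros $x_*Z$.

\begin{proposition}\label{prop:phi}
There is a dominant rational map $\varphi_\lambda\colon J\dashrightarrow Y$, defined over $k$, such that the following diagram commutes:
\[
\begin{tikzcd}[column sep=large]
J \arrow[r,dashed,"\alpha^{-1}\circ{[2]}"] \arrow[d,dashed,"\varphi_\lambda"'] & \Sym^dC \arrow[d,"\sigma"]\\
Y \arrow[r,"\rho"] & \bP(V).
\end{tikzcd}
\]
\end{proposition}

\begin{proof}
Work over $k(J)$ and let $\eta$ be the generic point of $J$. Write $\eta=\alpha(Z_1)$ and $2\eta=\alpha(Z_2)$. Both $Z_1$ and $Z_2$ are generic divisors of degree $d$, so they avoid the Weierstrass points and the points at infinity. There is a rational function $h$ on $C$, defined over $k(J)$, with
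\[
\Div(h)=Z_2-2Z_1+d\infty.
\]
Its norm to the $x$-line has the same divisor as $f_{Z_2}/f_{Z_1}^2$. Hence
\[
h\cdot(h\circ\iota)=c\,f_{Z_2}/f_{Z_1}^2
\]
for some $c\in k(J)^\times$. Let $\theta\in A$ be the class of $x$. The $A$-valued point $(\theta,0)$ of $C$ is fixed by $\iota$. Evaluating there, we find that
\[
y=h(\theta,0)\,f_{Z_1}(\theta)\in A\otimes_kk(J)
\]
satisfies $y^2=c\,f_{Z_2}(\theta)$. The point $[y]\in Y(k(J))$ defines $\varphi_\lambda$, and the diagram commutes. Since the composite to $\bP(V)$ is dominant and $Y$ is irreducible of dimension $d$, the map $\varphi_\lambda$ is dominant.
\end{proof}

\subsection{Ramification}
In this subsection $k$ is algebraically closed. The diagram of Proposition~\ref{prop:phi} embeds the fields
\[
E=k(\bP(V)),\qquad L=k(Y),\qquad F=k(\Sym^dC)
\]
in $M=k(J)$. The extensions $L/E$ and $M/F$ are both Galois of degree $2^{2d}$. The group of $M/F$ is $J[2]$, acting on $J$ by translations.

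\begin{lemma}\label{lem:disjoint}
If $N/E$ is a finite extension that is unramified along $H_\lambda$, then $N\otimes_EF$ is a field. In particular $M=L\otimes_EF$, and restriction gives an isomorphism $J[2]\to\Gal(L/E)$.
\end{lemma}

\begin{proof}
The Galois closure of $N/E$ is also unramified along $H_\lambda$, so we may assume that $N/E$ is Galois. It then suffices to show that $N\cap F=E$ inside an algebraic closure of $F$.

The cover $C^d\to\bP(V)$ is Galois with group
\[
W=\langle\iota_1,\dots,\iota_d\rangle\rtimes S_d,
\]
where $\iota_j$ acts as $\iota$ on the $j$-th factor. The field $F$ is the fixed field of $S_d$. So $N\cap F$ is the fixed field of a subgroup $W'\supset S_d$. The involution $\iota_j$ lies in the inertia group of the divisor of $C^d$ whose $j$-th coordinate is $(\lambda,0)$, and this divisor lies over $H_\lambda$. As $N\cap F$ is unramified along $H_\lambda$, every $\iota_j$ lies in $W'$. Therefore $W'=W$.

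By Lemma~\ref{lem:Y} we may take $N=L$. Then $LF$ has degree $2^{2d}$ over $F$ and so equals $M$. The remaining assertions follow.
\end{proof}

We identify prime divisors with the valuations they define, and we write $e(\,\cdot\,/\,\cdot\,)$ for ramification indices.

\begin{lemma}\label{lem:lift}
Let $B$ be a prime divisor of $Y$ with $\rho(B)\ne H_\lambda$. There is a prime divisor $\widetilde B$ of $J$ lying over $B$ with $e(\widetilde B/B)=1$.
\end{lemma}

\begin{proof}
Put $B_0=\rho(B)$. We first find a prime divisor $B_1$ of $\Sym^dC$ over $B_0$ whose general member is nonspecial and which satisfies
\begin{equation}\label{eq:e}
e(B_1/B_0)=e(B/B_0).
\end{equation}
Suppose that $Z=\sum m_jP_j$ and that the points $x(P_j)\in\bP^1$ are distinct. Formally locally at $Z$, the map $\sigma$ is then the product of the $m_j$-th symmetric powers of the germs of $x\colon C\to\bP^1$ at the $P_j$. There are three cases.
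\begin{itemize}
\item Suppose $B_0=H_{x_i}$. A general member of $B_0$ has distinct roots, exactly one of which is a branch point of $C\to\bP^1$. Take any $B_1$ over $B_0$. Both sides of \eqref{eq:e} equal $2$.
\item Suppose $B_0=\Delta$. Let $B_1$ be the divisor whose general member is $2P_1+P_2+\dots+P_{d-1}$. Both sides of \eqref{eq:e} equal $1$.
\item In every other case, since $B_0\ne H_\lambda$, a general member of $B_0$ has distinct roots and none of them is a branch point. Take any $B_1$ over $B_0$. Both sides of \eqref{eq:e} equal $1$.
\end{itemize}
In each case a general member of $B_1$ contains no divisor $P+\iota P$.

Thus $\alpha(B_1)$ is a prime divisor of $J$, defining the same valuation as $B_1$. Let $B_2$ be a component of $[2]^{-1}\alpha(B_1)$. Since $[2]$ is \'etale, $e(B_2/B_0)=e(B/B_0)$. The restriction of $B_2$ to $L$ is a prime divisor of $Y$ over $B_0$, hence a conjugate of $B$ under $\Gal(L/E)$. By Lemma~\ref{lem:disjoint}, a translate $\widetilde B$ of $B_2$ by a point of $J[2]$ lies over $B$ itself. It still satisfies $e(\widetilde B/B_0)=e(B/B_0)$, so $e(\widetilde B/B)=1$.
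\end{proof}

\begin{proposition}\label{prop:pullback}
Let $T\to Y$ be a Galois cover with group $G$, and suppose that no component of its branch locus lies over $H_\lambda$. Then $k(T)\otimes_LM$ is a field. The normalization of $J$ in this field is a Galois cover with group $G$, generated by inertia.
\end{proposition}

\begin{proof}
Put $N=k(T)$. The extension $N/E$ is unramified along $H_\lambda$. By Lemma~\ref{lem:disjoint}, the ring $N'=N\otimes_LM=N\otimes_EF$ is a field. Hence restriction identifies $\Gal(N'/M)$ with $G$.

Let $B$ be a component of the branch locus of $T\to Y$, and let $\widetilde B$ be as in Lemma~\ref{lem:lift}. Choose an extension $v'$ of $\widetilde B$ to $N'$, and let $v$ be its restriction to $N$. The inertia group of $v'$ over $M$ is contained in that of $v$ over $L$. In residue characteristic zero their orders are the ramification indices, and
\[
e(v'/\widetilde B)=e(v'/B)\ge e(v/B).
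\]
So the two groups coincide.

The subgroup of $G$ generated by the inertia groups over prime divisors of $J$ is normal. We have just seen that it contains a conjugate of every inertia group of a prime divisor of $T$. As $Y$ is simply connected, it equals $G$ by Lemma~\ref{lem:inertia}(1).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bertini}}

\begin{proof}
The polynomial $D$, the set $U$ and the covers $T_i$ are defined over a finitely generated subfield of $k$. The conclusion is preserved by extension of the ground field, so we may assume that $k$ is finitely generated.

Let $s,t$ be indeterminates and put
\[
\lambda=s-\frac{t^2}{D(s)}.
\]
Then $t^2=(s-\lambda)D(s)$, and $\lambda,s$ are algebraically independent over $k$. Hence $k(s,t)$ is the function field of $C_\lambda$ over $k(\lambda)$, and $P=(s,t)$ is the generic point of this curve. Apply Proposition~\ref{prop:phi} over $k(\lambda)$. Let $O\subset J_\lambda$ be a dense open set on which $\varphi_\lambda$ is defined and takes values in $U$.

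Now take two independent copies $(s_\nu,t_\nu,\lambda_\nu,P_\nu,O_\nu)$ of these data, for $\nu=1,2$. Put
\[
K_0=k(\lambda_1,\lambda_2),\qquad K=k(s_1,t_1,s_2,t_2),\qquad \mathcal A=J_{\lambda_1}\times J_{\lambda_2},
\]
where $\mathcal A$ is regarded over $K_0$. The point
\[
Q=([P_1-\infty],[P_2-\infty])\in\mathcal A(K)
\]
is the generic point of $C_{\lambda_1}\times C_{\lambda_2}\subset\mathcal A$. This surface generates $\mathcal A$, so $\bZ Q$ is Zariski dense by Lemma~\ref{lem:dense}.

Let $T$ be one of the $T_i$. The components of its branch locus are defined over $\overline k$. The hyperplane $H_{\lambda_\nu}$ is not, because $\lambda_\nu$ is transcendental over $k$. Hence Proposition~\ref{prop:pullback} applies over $\overline K$, with $\lambda=\lambda_\nu$, to the Galois closure of $T_{\overline K}\to Y_{\overline K}$. It follows first that $T\times_YO_\nu$ is geometrically integral. Let $T^{(\nu)}$ be the normalization of $J_{\lambda_\nu}$ in its function field, taken over $K$. Over $O_\nu$ it coincides with the \'etale cover $T\times_YO_\nu$.

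By Proposition~\ref{prop:pullback} and Lemma~\ref{lem:inertia}(3), the cover
\begin{equation}\label{eq:product}
T^{(1)}\times T^{(2)}\longrightarrow\mathcal A_K
\end{equation}
is dominated over $\overline K$ by a Galois cover generated by inertia. By Lemma~\ref{lem:inertia}(2), it does not factor through an \'etale cover of degree greater than one. We apply Theorem~\ref{thm:cdjlz} to $\Lambda=\bZ Q$ and the $l$ covers \eqref{eq:product}. The coset it provides is Zariski dense. So there is an integer $m$ such that $mQ\in O_1\times O_2$ and all these covers have integral fibers over $mQ$.

The point
\[
\varphi_\lambda\bigl(m[P-\infty]\bigr)\in U\bigl(k(s,t)\bigr)
\]
defines a morphism $\gamma\colon U'\to U$ on a dense open set $U'\subset\bA^2_k$. Let $\Spec R$ be the fiber of $T$ over this point, so that $R$ is a finite \'etale $k(s,t)$-algebra. Put $R_0=k(s,t)\otimes_kk(s,t)$, a domain with fraction field $K$. The fiber of \eqref{eq:product} over $mQ$ is the spectrum of
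\[
(R\otimes_kR)\otimes_{R_0}K,
\]
and so this ring is a domain. It contains $R\otimes_kR$, because the latter is free over $R_0$. Thus $R\otimes_kR$ is a domain, and in particular $R$ is a field. If $k'\subset R$ is finite over $k$, then $k'\otimes_kk'$ is a domain, which forces $k'=k$. So $k$ is algebraically closed in $R$. Since $T\times_YU'$ is finite \'etale over $U'$ with generic fiber $\Spec R$, it is geometrically irreducible.
\end{proof}

\section{The Hilbert Property}

In this section $k$ is Hilbertian.

\subsection{Proof of Theorem~\ref{thm:quadrics}}

\begin{proof}
Suppose first that $n=2d+1$. Let $T_1,\dots,T_l$ be covers of $Y_{d,D}$ of degree greater than one, and let $U$ be any dense open set over which they are \'etale. Take $\gamma\colon U'\to U$ as in Theorem~\ref{thm:bertini}. The pullbacks of the $T_i$ are irreducible covers of $U'$ of degree greater than one. Since $\bA^2_k$ has the HP, some $u\in U'(k)$ lifts to a $k$-point of none of them. Then $\gamma(u)\in U(k)$ lifts to none of the $T_i(k)$. Hence $Y_{d,D}(k)$ is not thin.

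For $n<2d+1$ we use descending induction on $n$. Let $X$ be the total space of the family $Y_{d,(x-a)D}$, where $a$ runs over the open set $D(a)\ne0$ of $\bA^1$. This family is smooth with geometrically connected fibers, by the proof of Lemma~\ref{lem:Y}. By induction and Lemma~\ref{lem:fibration}(1), the variety $X$ has the HP. A point of $X$ is a pair $(a,[y:z])$ with $y^2=f\in V$ and $z^2=f(a)$. Sending it to $[y]$ gives a morphism $X\to Y_{d,D}$. Its generic fiber is a dense open subset of the curve $z^2=f(a)$, which is geometrically irreducible because the generic $f$ is separable of degree $d$. Lemma~\ref{lem:fibration}(2) completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:moduli}}

\begin{proof}
Put $d=2g+2$ and $N=2d+1=4g+5$. Let $B\subset\bA^N$ be the open set of tuples $(x_1,\dots,x_N)$ with distinct entries. Let $X\subset B\times\bP^{N-1}$ be the smooth family whose fiber over such a tuple is $Y_{d,D}$, with $D=\prod(x-x_i)$. By Theorem~\ref{thm:quadrics} and Lemma~\ref{lem:fibration}(1), the variety $X$ has the HP. So does the dense open set $X^\circ$ on which the polynomial $f$, determined by $f(x_i)=y_i^2$, is separable of degree $d$.

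A point of $X^\circ$ gives the pointed hyperelliptic curve
\[
\bigl(w^2=f(x);\ (x_1,y_1),\dots,(x_n,y_n)\bigr)
\]
of genus $g$. Rescaling $y$ does not change its isomorphism class, so we obtain a morphism $\mu\colon X^\circ\to H_{g,n}$. Every point of $\mu(X^\circ(k))$ comes from a pointed curve over $k$.

Consider a geometric point $(\Gamma;p_1,\dots,p_n)$ of $H_{g,n}$ at which no two marked points are exchanged by the hyperelliptic involution. Every point of its fiber under $\mu$ arises from a choice of a function $x$ of degree two on $\Gamma$ and of further points $p_{n+1},\dots,p_N$. Indeed, the function $w$ is then determined up to a scalar. The choices are subject only to the open conditions that $x$ be unramified at its poles and that the values $x(p_i)$ be finite and distinct. The functions of degree two form a single orbit under $\mathrm{PGL}_2$. So the fiber is the image of a dense open subset of $\mathrm{PGL}_2\times\Gamma^{N-n}$, and it is nonempty and irreducible.

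Hence $\mu$ is dominant with geometrically irreducible generic fiber. By Lemma~\ref{lem:fibration}(2), the set $\mu(X^\circ(k))$ is not thin.
\end{proof}

\begin{remark}\label{rem:rc}
The fibers of $X\to B$ are Fano, hence rationally connected by the theorem of Campana and Koll\'ar--Miyaoka--Mori. By \cite{GHS}, a smooth projective model of $X$ is rationally connected, and so is one of $H_{g,n}$ for $n\le4g+5$. For larger $n$ the Kodaira dimension is positive \cite{BM}.
\end{remark}

\subsection{Curves with prescribed abscissas}
We need two further published results. N\'eron's specialization theorem says that, for an abelian scheme over a smooth variety over a number field, specialization of the group of generic points is injective at all rational points outside a thin set (see \cite[\S11.1]{SeMW} and \cite{CT20}). Zarhin's theorem \cite{Za} says that, in characteristic zero, the Jacobian of $w^2=f(x)$ has geometric endomorphism ring $\bZ$ if $f$ has degree $d\ge5$ and Galois group $S_d$.

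\begin{proof}[Proof of Corollary~\ref{cor:rank}]
Let $d=2g+2$ and $Y=Y_{d,D}$, where $D=\prod(x-x_i)$. Let $Y^\circ$ be the open set on which all $y_i$ are nonzero and $f$ is separable of degree $d$. Normalize $y_1=1$. We obtain a family of curves $w^2=f(x)$ over $Y^\circ$, and sections
\[
Q_i=[(x_i,y_i)-(x_i,-y_i)]
\]
of its Jacobian.

No $Q_i$ is torsion. To see this, fix a separable polynomial $f_0$ of degree $d$ and specialize $f$ to the normalized translates of $f_0$. If $rQ_i=0$ with $r\ge1$, then $r[P-\iota P]=0$ for infinitely many points $P$ of the curve $w^2=f_0(x)$. This is impossible, since $P\mapsto[P-\iota P]$ is a nonconstant morphism from that curve to its Jacobian.

For $i\ge2$, the automorphism $y_i\mapsto-y_i$ of $k(Y)$ fixes $f$, negates $Q_i$ and fixes the other $Q_j$. A relation $\sum a_jQ_j=0$ therefore gives $2a_iQ_i=0$. Thus $a_i=0$ for $i\ge2$, and then $a_1=0$. So the $4g+5$ sections are independent.

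The generic $f$ has Galois group $S_d$ over $\overline k(Y)$. Indeed, the $S_d$-cover $(\bP^1)^d\to\bP(V)$ is branched only along $\Delta$, while $\rho$ is branched only along the $H_{x_i}$. A common intermediate cover is therefore \'etale over $\bP(V)$, hence trivial.

Outside a thin subset of $Y^\circ(k)$, the $Q_i$ remain independent by N\'eron's theorem, and the Galois group of $f$ remains $S_d$ by \cite[\S3.3]{SeTGT}. By Zarhin's theorem, the remaining points give polynomials with all the required properties. These points are Zariski dense in $Y$ by Theorem~\ref{thm:quadrics}, so their images are Zariski dense in $\bP(V)$.
\end{proof}

\end{document}
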